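\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Ergodicity without doubling of variables]{Ergodicity for the Dean--Kawasaki Equation on Bounded Domains: A Proof without Doubling of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Popat and Wu on ergodicity and mixing rates for generalised Dean--Kawasaki equations with correlated noise and Dirichlet boundary conditions. It covers the square-root noise coefficient, the porous medium case and regularization by noise. The weighted super-contraction, originally proved by kinetic doubling of variables, is obtained from It\^o's formula for a single scalar process and a pointwise inequality. We also show that the exponential bound must carry a factor linear in the initial mass.
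\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns convergence to equilibrium for the generalised Dean--Kawasaki equation
\begin{equation}\label{spde}
\begin{cases}
\partial_t\rho=\Delta\Phi(\rho)-\nabla\cdot\big(\sigma(\rho)\circ\dot\xi^F+\nu(\rho)\big)&\text{in }U\times(0,\infty),\\
\rho(\cdot,0)=\rho_0&\text{in }U,\\
\Phi(\rho)=\rho_b&\text{on }\partial U\times(0,\infty),
\end{cases}
\end{equation}
on a bounded $C^2$ domain $U\subset\R^d$, driven by spatially correlated Stratonovich noise. The model coefficients are $(\Phi(\xi),\sigma(\xi))=(\xi^m,\xi^{m/2})$ with $m\ge1$. The classical case $m=1$ goes back to Dean \cite{D96} and Kawasaki \cite{K98}, and $m>1$ is the porous medium case.

Popat and Wu \cite{PW25} showed that \eqref{spde} has a unique invariant measure and gave rates of convergence. Most of their work goes into a weighted $L^1$ estimate, the super-contraction, which they prove by doubling the variables in the kinetic formulation. We prove this estimate directly. As in \cite{PW25}, the solutions are those supplied by Popat \cite{Pop25}; Section \ref{sec:prelim} states exactly what is taken from there. No result proved in \cite{PW25} is used.

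\subsection{Main results}
Let $X$ be the set of non-negative functions in $L^1(U)$ and $(P_t)_{t\ge0}$ the transition semigroup of \eqref{spde} on $X$. Distances are measured by $\|u\|_w=\int_U|u|w$, with the weight $w$ of Proposition \ref{prop:weight}. This norm is equivalent to the $L^1$ norm. The results hold under the assumptions of Section \ref{sec:asm}. These involve a coercivity exponent $q_0\ge0$, which is $m-1$ in the model case.

\begin{theorem}\label{thm:erg}
The semigroup $(P_t)_{t\ge0}$ has exactly one invariant probability measure $\mu$ on $X$. It has a finite first moment, and $\mu=\delta_0$ if $\rho_b=0$.
\end{theorem}

Write $\operatorname{Lip}(F)$ for the Lipschitz constant with respect to $\|\cdot\|_w$, and set
\[
D(t,\rho_0)=\sup_{\operatorname{Lip}(F)\le1}\Big|P_tF(\rho_0)-\int_XF\,d\mu\Big|.
\]

\begin{theorem}\label{thm:rates}
There are constants $c,C\in(0,\infty)$, independent of $t$ and $\rho_0$, such that the following hold.
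\begin{enumerate}
\item[(i)] If $q_0=0$, and in particular in the classical case, then
\begin{equation}\label{exp}
D(t,\rho_0)\le C(1+\|\rho_0\|_{L^1})e^{-ct}\qquad\text{for all }t\ge0,\ \rho_0\in X.
\end{equation}
\item[(ii)] If $q_0>0$, and in particular in the porous medium case, then
\[
\sup_{\rho_0\in X}D(t,\rho_0)\le Ct^{-1/q_0}\qquad\text{for all }t>0.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Regularization by noise]\label{cor:noise}
If $\inf_{\xi>0}\sigma'(\xi)^2>0$, then \eqref{exp} holds whatever the value of $q_0$. If also $q_0>0$, then $\sup_{\rho_0\in X}D(t,\rho_0)\le Ce^{-ct}$ for $t\ge1$.
\end{corollary}

These are Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{PW25}, with one correction. There the exponential bounds are stated for all $t\ge0$ with a constant independent of $\rho_0$. This is impossible at $t=0$, and for the classical equation it can fail at every $t>0$. Proposition \ref{prop:sharp} shows that the dependence on $\rho_0$ in \eqref{exp} is optimal.

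\subsection{Key ideas and technical comments}
The plan of deducing ergodicity from a weighted $L^1$ estimate is due to Dareiotis, Gess and Tsatsoulis \cite{DGT20}, and the weight is that of \cite{PW25}. Our contribution is the proof of the estimate.

{\bf The super-contraction property.}
Equation \eqref{spde} is singular or degenerate only at $\rho=0$ and $\rho=\infty$. Let $h$ be a smooth cutoff of these two values and $S$ its primitive. For two solutions, the process
\[
v=S(\rho_1)-S(\rho_2)
\]
takes values in $H^1_0(U)$, and we apply It\^o's formula to an approximation $\eta_\delta(v)$ of $v^+$. Because $h$ first increases and then decreases, the coefficients at $\rho_1$ and $\rho_2$ can be exchanged at a cost of order $|v|^{2/3}$. The It\^o term then cancels the Stratonovich correction, and ellipticity on the support of $h$ leaves an error of order $\eta_\delta''(v)|v|^{4/3}\le2\delta^{1/3}$.

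No product of kinetic functions is formed, the velocity variable is not mollified, and the lower bound on the kinetic measure is never used. That measure appears only in an error term. The logarithm produced by $\sigma(\xi)=\sqrt\xi$ has a good sign and is kept, so one estimate gives all three rates.

{\bf The boundary.}
We remove the spatial cutoff while $\delta$ is still fixed. At that stage $\eta_\delta'(v)\in H^1_0(U)$, so Hardy's inequality replaces the analysis of boundary layers.

{\bf Ergodicity.}
For positive boundary data the laws of the solution form a Cauchy sequence in the Wasserstein distance. For zero boundary data it suffices to compare with the zero solution.

\subsection{Comments on the literature}\

{\bf The Dean--Kawasaki equation.}
Stochastic kinetic solutions of \eqref{spde} were introduced on the torus by Fehrman and Gess \cite{FG24} and adapted to Dirichlet conditions by Popat \cite{Pop25}. Both papers compare solutions by doubling of variables, as do \cite{PW25} and the later work of Liu and Zhang \cite{LZ26} on the obstacle problem.

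{\bf Renormalized solutions.}
Comparing $S(\rho_1)$ with $S(\rho_2)$ is the classical route to uniqueness of renormalized solutions; see Blanchard, Murat and Redwane \cite{BMR01} and, for stochastic $p$-Laplace equations, Sapountzoglou and Zimmermann \cite{SZ19}. The use of $\eta_\delta$ against H\"older errors is in the spirit of Yamada and Watanabe \cite{YW71}. Hofmanov\'a and Zhang \cite{HZ17} gave a direct alternative to the kinetic approach for non-degenerate quasilinear SPDEs. We combine these ideas to treat singular conservative noise.

{\bf Ergodicity.}
The weighted method of \cite{DGT20} was extended to stochastic conservation laws by Dong, Zhang and Zhang \cite{DZZ23}. Fehrman, Gess and Gvalani \cite{FGG22} treated conservative SPDEs on the torus with more regular noise coefficients.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the setting. The super-contraction is proved in Section \ref{sec:contr} and the main results in Section \ref{sec:erg}.

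\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $(\beta_k)_{k\ge1}$ be independent $\R^d$-valued Brownian motions on a complete stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. For a time horizon $T$ we write $L^2_{\omega,t}H$ for $L^2(\Omega\times(0,T);H)$. Lebesgue measure is omitted from integrals.

Let $d_U(x)=\operatorname{dist}(x,\partial U)$ and $\iota_\gamma=\min\{1,(d_U/\gamma-1)^+\}$. This function is Lipschitz and compactly supported in $U$, with $|\nabla\iota_\gamma|\le2d_U^{-1}\one_{\{d_U\le2\gamma\}}$. Hardy's inequality states that $\|u/d_U\|_{L^2}\le C\|\nabla u\|_{L^2}$ for $u\in H^1_0(U)$; see \cite{BM97}. By dominated convergence it gives
\begin{equation}\label{hardy}
\lim_{\gamma\to0}\E\int_0^T\!\!\int_U|J|\,|u|\,|\nabla\iota_\gamma|=0
\qquad\text{for }J\in L^2_{\omega,t}L^2,\ u\in L^2_{\omega,t}H^1_0.
\end{equation}

\subsection{Setup and kinetic formulation}
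The noise is $\xi^F=\sum_kf_k\beta_k$ with $f_k\in C^1(U)$. Put
\[
F_1=\sum_kf_k^2,\qquad F_2=\sum_kf_k\nabla f_k=\tfrac12\nabla F_1,\qquad F_3=\sum_k|\nabla f_k|^2,\qquad\theta=\sigma\sigma'.
\]
As in \cite{PW25}, the boundary datum does not depend on time, and either $\rho_b=0$ or $\rho_b$ is smooth with $\inf\rho_b>0$.

\begin{definition}[Stochastic kinetic solution]\label{def:sol}
A solution of \eqref{spde} is a predictable $X$-valued process $\rho$ with continuous paths, together with a non-negative, locally finite, predictable random measure $q$ on $U\times(0,\infty)\times[0,\infty)$, such that the following hold for every $T>0$.
\begin{enumerate}
\item On $\Omega\times U\times(0,T)$, the functions $\rho$, $\nu(\rho)$ and $\sigma^2(\rho)$ are integrable.
\item For $k\in\mathbb N$, the function $(\Phi(\rho)\wedge k)\vee\frac1k$ lies in $L^2_{\omega,t}H^1$ and has trace $(\rho_b\wedge k)\vee\frac1k$.
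\item We have $q\ge\delta_0(\xi-\rho)\Phi'(\xi)|\nabla\rho|^2$ and $\lim_{n\to\infty}\E\,q(U\times[n,n+1]\times[0,T])=0$.
\item If $\inf\rho_b>0$, then almost surely $\liminf_{a\to0}a^{-1}q(U\times[a/2,a]\times[0,T])=0$.
\item For $\psi\in C_c^\infty(U\times(0,\infty))$ and $t\le T$, almost surely,
\begin{equation}\label{kinetic}
\begin{aligned}
\int_U\int_0^{\rho}\psi(x,\xi)\,d\xi\,\Big|_0^t
={}&-\int_0^t\!\!\int_U\Big(\big(\Phi'(\rho)+\tfrac12F_1\sigma'(\rho)^2\big)\nabla\rho+\tfrac12\theta(\rho)F_2\Big)\cdot(\nabla_x\psi)(x,\rho)\\
&+\frac12\int_0^t\!\!\int_U\big(\theta(\rho)\nabla\rho\cdot F_2+\sigma^2(\rho)F_3\big)(\partial_\xi\psi)(x,\rho)\\
&-\int_{U\times(0,\infty)\times[0,t]}\partial_\xi\psi\,dq-\int_0^t\!\!\int_U\psi(x,\rho)\nabla\cdot\nu(\rho)\\
&-\sum_k\int_0^t\!\!\int_U\psi(x,\rho)\nabla(\sigma(\rho)f_k)\cdot d\beta_k.
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

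Apart from (4), this is the definition used in \cite{Pop25,PW25}. Property (4) is provided by \cite[Proposition 4.29]{Pop25}, on which the proof in \cite{PW25} also relies. We list it with the other properties for convenience.

Suppose that $G$ is Lipschitz and $G'$ has compact support in $(0,\infty)$. Then $G(\rho)$ is a Lipschitz function of one of the truncations in (2). Hence $G(\rho)\in L^2_{\omega,t}H^1$, with a trace determined by $G$ and $\rho_b$. In particular, any two solutions satisfy
\begin{equation}\label{trace}
G(\rho_1)-G(\rho_2)\in L^2_{\omega,t}H^1_0.
\end{equation}

\subsection{Assumptions}\label{sec:asm}
The following assumptions are in force throughout.

\begin{assumption}[Noise]\label{asm:noise}
The functions $F_1$, $F_2$, $F_3$ and $\nabla\cdot F_2$ are bounded, and $\inf_UF_1>0$.
\end{assumption}

The upper bounds belong to the framework of \cite[Section 2.1]{Pop25}, in which \cite{PW25} works. The lower bound is from \cite[Assumption 2.3]{PW25}.

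\begin{assumption}[Coefficients]\label{asm:coef}\
\begin{enumerate}
\item We have $\Phi,\sigma\in C([0,\infty))\cap C^{1,1}_{\rm loc}((0,\infty))$, $\Phi(0)=\sigma(0)=0$, and $\Phi'>0$ on $(0,\infty)$.
\item For some constant $K\ge0$, we have $0\le\theta'\le K(\sigma')^2$ almost everywhere on $(0,\infty)$.
\item The function $\nu\in C^1([0,\infty);\R^d)$ has non-decreasing components.
\item There are $q_0\ge0$ and $c>0$ such that, for all $\xi_1,\xi_2\ge0$,
\[
\cA(\xi_1,\xi_2):=|\Phi(\xi_1)-\Phi(\xi_2)|+\sum_{j=1}^d|\nu_j(\xi_1)-\nu_j(\xi_2)|\ge c|\xi_1-\xi_2|^{1+q_0}.
\]
\end{enumerate}
\end{assumption}

This covers both cases of \cite{PW25}. In the classical case $\theta=\frac12$ and one can take $q_0=0$. In the porous medium case, (2) follows from points (7) and (8) of \cite[Assumption 2.7]{PW25}.

Since $(\sigma^2)'=2\theta$, the function $\sigma^2$ is convex. It is non-negative and vanishes at zero, so $\theta_0:=\theta(0+)\in[0,\infty)$ and $\sigma$ is monotone. Moreover,
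\begin{equation}\label{sigma}
\sigma^2(\xi)\le2\xi\theta(\xi),\qquad\sigma'(\xi)^2\ge\frac{\theta_0}{2\xi}\qquad(\xi>0).
\end{equation}
When $\theta_0>0$, the second bound follows from the first and $(\sigma')^2=\theta^2/\sigma^2$.

\begin{assumption}[The dynamics is defined]\label{asm:exist}
For each $\rho_0\in X\cap L^2(U)$ there is a solution $\rho(\cdot\,;\rho_0)$ starting from $\rho_0$ and adapted to the completed filtration of the noise. If $\rho_b=0$, these solutions satisfy $\|\rho(t;\rho_0)-\rho(t;\tilde\rho_0)\|_{L^1}\le\|\rho_0-\tilde\rho_0\|_{L^1}$ almost surely.
\end{assumption}

This is the well-posedness statement that \cite[Theorem 2.5]{PW25} imports from \cite{Pop25}, so it adds nothing to the setting of \cite{PW25}; see also Remark \ref{rem:zero}. The remaining growth conditions of \cite{PW25} matter here only through it. Its last sentence is used only to extend $P_t$ from $L^2$ data to $X$ when $\rho_b=0$.

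\subsection{Cutoff functions}
Let $a_n=2^{-n/2}$ for $n\ge1$. Choose a smooth function $h_n$ supported in $[a_{n+1},n+1]$ that
\begin{itemize}
\item increases from $0$ to $1$ on $[a_{n+1},a_n]$, with $h_n'\le4/a_n$;
\item equals $1$ on $[a_n,n]$;
\item decreases to $0$ on $[n,n+1]$, with $|h_n'|\le2$.
\end{itemize}
Then $h_n\uparrow1$ on $(0,\infty)$. Set $\Lambda_n(\xi)=\int_0^\xi h_n'\theta$. By \eqref{sigma}, the monotonicity of $\theta$ and $2\theta=(\sigma^2)'$, we have for all $\xi\ge0$
\begin{equation}\label{Lambda}
|\Lambda_n(\xi)|+|h_n'\sigma^2|(\xi)\le C(1+\sigma^2(\xi)),\qquad
\Lambda_n(\xi)\to\theta_0\one_{\{\xi>0\}},\qquad(h_n'\sigma^2)(\xi)\to0,
\end{equation}
with $C$ independent of $n$.

We shall use the decay of $q$ at zero in expectation. For completeness we derive this form from the pathwise one, by the computation of \cite[Proposition 4.6]{FG24}.

\begin{lemma}\label{lem:zero}
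If $\inf\rho_b>0$, then $Q_n:=\int_{U\times(0,1)\times[0,T]}h_n'\,dq$ satisfies $\E Q_n\to0$.
\end{lemma}

\begin{proof}
Fix $\xi_0>0$ with $\Phi(2\xi_0)\le\inf\rho_b$. For $n$ so large that $a_n\le\xi_0$, let $\ell_n=(1-h_n)\one_{[0,1]}$. Test \eqref{kinetic} with $\iota_\gamma(x)(\ell_n-\ell_{n'})(\xi)$, which is allowed by mollification, and let $\gamma\to0$. The term containing $\nabla\iota_\gamma$ vanishes by \eqref{hardy}, because
\[
\xi_0\one_{\{\rho\le\xi_0\}}\le(2\xi_0-\rho\vee\xi_0)^+\in L^2_{\omega,t}H^1_0.
\]
The two integrals against $q$ converge monotonically. Integrate the remaining gradient terms by parts, using primitives that vanish at infinity and therefore have zero trace. The term with $\nu$ drops out, and we find that $Q_n-Y_n$ does not depend on $n$, where
\begin{align*}
Y_n={}&\int_U\int_0^\rho\ell_n\,\Big|_0^T-\frac12\int_0^T\!\!\int_U\Big((\nabla\cdot F_2)\int_\rho^\infty\ell_n'\theta+F_3\,(\ell_n'\sigma^2)(\rho)\Big)\\
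&+\sum_k\int_0^T\!\!\int_U\Big((\ell_n\sigma)(\rho)+\int_\rho^\infty\ell_n\sigma'\Big)\nabla f_k\cdot d\beta_k.
\end{align*}
The integrands in the first line are uniformly bounded and converge pointwise. The stochastic integral has second moment at most $C\sigma^2(a_n)\le Ca_n$, which is summable. So $Y_n$ converges almost surely and in $L^1(\Omega)$ to some $Y$. For small $a$, the interval $[a/2,a]$ contains some $[a_{n+1},a_n]$, so Definition \ref{def:sol}(4) gives $\liminf Q_n=0$. Hence $Q_n=Y_n-Y$, and the claim follows.
\end{proof}

\section{The weight function and the super-contraction}\label{sec:contr}

\subsection{Informal computation and choice of weight}
For motivation only, take two smooth positive solutions of the classical equation and apply It\^o's formula formally to $u^+$, where $u=\rho_1-\rho_2$. The second-order terms are carried by $\{u=0\}$, where the coefficients of the two equations agree. There the It\^o term cancels the Stratonovich correction and the Laplacian has a good sign. What remains is
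\[
\frac{d}{dt}\E\int_Uu^+w\le\E\int_{\{u>0\}}\Big(u\,\Delta w+\frac18\log\frac{\rho_1}{\rho_2}\,\nabla\cdot(F_1\nabla w)+(\nu(\rho_1)-\nu(\rho_2))\cdot\nabla w\Big).
\]
The weight of \cite{PW25} makes each term on the right non-positive.

\begin{proposition}\label{prop:weight}
There is a smooth function $w\ge1$ on $\overline U$ such that
\begin{equation}\label{weight}
\Delta w\le-1,\qquad\partial_jw\le-1\quad(1\le j\le d),\qquad F_1\Delta w+(2+K)|F_2\cdot\nabla w|\le-4.
\end{equation}
\end{proposition}

\begin{proof}
Choose $R$ such that $L(x)=R+x_1+\dots+x_d\ge0$ on $U$, and let $w=R'-e^{\alpha L}$. Then $\partial_jw=-\alpha e^{\alpha L}$ and $\Delta w=-d\alpha^2e^{\alpha L}$. By Assumption \ref{asm:noise}, it suffices to take first $\alpha$ and then $R'$ large.
\end{proof}

\subsection{Rigorous proof}
We need two lemmas. The first is It\^o's formula, proved by mollification as in Krylov \cite{Kr10}. For $\delta>0$ let $\eta=\eta_\delta\in C^2(\R)$ satisfy
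\[
\eta=0\ \text{ on }(-\infty,0],\qquad\eta'=1\ \text{ on }[\delta,\infty),\qquad0\le\eta''\le2/\delta.
\]

\begin{lemma}\label{lem:ito}
Let $v\in L^2_{\omega,t}H^1_0$ be bounded and predictable, with continuous paths in $L^1(U)$. Let $J$, $b$ and $g=(g_k)$ be predictable elements of $L^2_{\omega,t}L^2$ with values in $\R^d$, $\R$ and $\ell^2(\R^d)$. Let $\lambda$ be a locally finite signed random measure on $U\times[0,T]$ whose positive part $\lambda^+$ has finite expected mass. Suppose that
\[
dv=(\nabla\cdot J+b)\,dt-\sum_kg_k\cdot d\beta_k+d\lambda
\]
when tested against $C_c^\infty(U)$. Then, for $0\le s\le t\le T$,
\begin{equation}\label{ito}
\begin{aligned}
\E\int_U\eta(v)w\,\Big|_s^t\le{}&\E\int_s^t\!\!\int_U\Big(\eta''(v)\big(\tfrac12|g|^2-J\cdot\nabla v\big)w+\eta'(v)\big(bw-J\cdot\nabla w\big)\Big)\\
&+\|w\|_\infty\,\E\lambda^+(U\times[0,T]).
\end{aligned}
\end{equation}
\end{lemma}

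\begin{proof}
Let $v^\varepsilon$ be the spatial convolution of $v$ with a non-negative mollifier of radius $\varepsilon<\gamma$. For $x\in\operatorname{supp}\iota_\gamma$, the process $v^\varepsilon(x)$ is a continuous real semimartingale. Apply It\^o's formula to $\eta(v^\varepsilon(x))$. Since $0\le\eta'\le1$, the contribution of $\lambda$ is at most the mollification of $\lambda^+(\cdot\times[0,T])$ at $x$. Take expectations, integrate against $\iota_\gamma w$, and integrate the term with $J$ by parts.

As $\varepsilon\to0$, the mollifications of $v,\nabla v,J,b,g$ converge in $L^2$ on the support of $\iota_\gamma$. Since $\eta'$ and $\eta''$ are bounded and continuous, we obtain \eqref{ito} with $\iota_\gamma w$ in place of $w$. Now let $\gamma\to0$. The term $\eta'(v)wJ\cdot\nabla\iota_\gamma$ disappears by \eqref{hardy}, because $|\eta'(v)|\le2|v|/\delta$. The other terms converge by dominated convergence.
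\end{proof}

The second lemma is the pointwise inequality that replaces the doubling of variables.

\begin{lemma}\label{lem:point}
Fix $n$ and let $h=h_n$. There is a constant $C$ such that, for all $r_1,r_2\ge0$ and $v=\int_{r_2}^{r_1}h$,
\begin{equation}\label{point}
\min\{h(r_1),h(r_2)\}\,|r_1-r_2|\le|v|,\qquad\Big|\int_{r_2}^{r_1}\big(h+|h'|\big)\Big|\le C|v|^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
Since $h$ first increases and then decreases, its minimum over an interval is attained at an endpoint. This gives the first bound. As $h\ge0$, Taylor's formula gives $|h'|^2\le2\|h''\|_\infty h$. Hence, on an interval $[y,z]$ where $h$ is monotone,
\[
\Big(\int_y^z|h'|\Big)^{3/2}\le\big|h(z)^{3/2}-h(y)^{3/2}\big|=\frac32\int_y^zh^{1/2}|h'|\le C\int_y^zh.
\]
The interval between $r_1$ and $r_2$ splits into at most two such intervals. Since $|v|\le n+1$, the second bound follows.
\end{proof}

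The dissipation due to the noise is measured by
\[
\cB(\xi_1,\xi_2)=\Big|\int_{\xi_2}^{\xi_1}(\sigma')^2\Big|\in[0,\infty].
\]

\begin{theorem}[Super-contraction]\label{thm:contr}
Let Assumptions \ref{asm:noise} and \ref{asm:coef} hold, and let $\rho_1,\rho_2$ be solutions with the same noise and boundary datum. If $\rho_b=0$, let $\rho_2$ be the zero solution, with kinetic measure $q_2=0$. Then, for $0\le s\le t$,
\begin{equation}\label{contr}
\E\|\rho_1(t)-\rho_2(t)\|_w+\E\int_s^t\!\!\int_U(\cA+\cB)(\rho_1,\rho_2)\le\E\|\rho_1(s)-\rho_2(s)\|_w.
\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove \eqref{contr} with all spatial integrals restricted to $\{\rho_1>\rho_2\}$. If $\rho_2=0$, this is the full statement. If $\inf\rho_b>0$, we exchange the two solutions and add.

Fix $T\ge t$ and a large $n$, and write $h=h_n$ and $\Lambda=\Lambda_n$. For any expression $Z$ built from a solution, $[Z]$ denotes its value for $\rho_1$ minus its value for $\rho_2$.

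\smallskip
\textbf{Step 1: The equation for $v$.}
Let $S$, $\Phi_h$, $\Psi_h$, $\theta_h$ and $\nu_h$ be the primitives, vanishing at zero, of $h$, $h\Phi'$, $h(\sigma')^2$, $h\theta'$ and $h\nu'$. Take $\psi=\varphi(x)h(\xi)$ in \eqref{kinetic}, and use
\[
h\theta=\theta_h+\Lambda,\qquad(h'\theta)(\rho)\nabla\rho\cdot F_2=\nabla\cdot(\Lambda(\rho)F_2)-\Lambda(\rho)\nabla\cdot F_2.
\]
Every solution then satisfies
\begin{equation}\label{renorm}
dS(\rho)=(\nabla\cdot J+b)\,dt-\sum_kg_k\cdot d\beta_k-\int_0^\infty h'(\xi)\,q(\cdot,d\xi,dt),
\end{equation}
where
\begin{align*}
J&=\nabla\Phi_h(\rho)+\tfrac12F_1\nabla\Psi_h(\rho)+(\tfrac12\theta_h+\Lambda)(\rho)F_2-\nu_h(\rho),\\
g_k&=f_k\sigma'(\rho)\nabla S(\rho)+(h\sigma)(\rho)\nabla f_k,\\
b&=\tfrac12(h'\sigma^2)(\rho)F_3-\tfrac12\Lambda(\rho)\nabla\cdot F_2.
\end{align*}
By \eqref{trace}, Lemma \ref{lem:ito} applies to $v=[S]$, with coefficients $[J],[b],[g]$ and $\lambda=\int h'(\xi)(q_2-q_1)(\cdot,d\xi,\cdot)$. Indeed, the signs of $h'$ give
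\begin{equation}\label{eps}
\E\lambda^+(U\times[0,T])\le\varepsilon_n:=\E\int_{U\times(0,1)\times[0,T]}h_n'\,dq_2+2\,\E\,q_1(U\times[n,n+1]\times[0,T]).
\end{equation}
Here $\varepsilon_n\to0$, by Definition \ref{def:sol}(3) together with Lemma \ref{lem:zero} or $q_2=0$.

\smallskip
\textbf{Step 2: The second-order term.}
In this step constants may depend on $n$, but not on $\delta$. Let $r_i$ be the projection of $\rho_i$ onto $I=[a_{n+1},n+1]$. Then $r_i\in L^2_{\omega,t}H^1$ and $\nabla S(\rho_i)=h(r_i)\nabla r_i$. Replacing $\rho_i$ by $r_i$ does not change $v$, $[J]$ or $[g]$. Put
\[
e=|v|^{2/3}\big(1+|\nabla r_1|+|\nabla r_2|\big).
\]
At each point $(\omega,x,t)$, let $r_*$ be one of $r_1,r_2$ at which $h$ is larger. If $r_*=r_1$, then for any Lipschitz function $A$ on $I$, the first bound in \eqref{point} gives
\[
[A\nabla S]=A(r_1)\nabla v+\big(A(r_1)-A(r_2)\big)h(r_2)\nabla r_2=A(r_*)\nabla v+O(e).
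\]
The same conclusion holds by symmetry if $r_*=r_2$. We apply it to $A=\Phi'$, $(\sigma')^2$ and $\sigma'$.

The other functions in $J$ and $g$ are $\theta_h$, $\Lambda$, $\nu_h$ and $h\sigma$. Their derivatives are bounded by $C(h+|h'|)$, so their differences are $O(e)$ by the second bound in \eqref{point}. Thus
\[
[J]=\big(\Phi'(r_*)+\tfrac12F_1\sigma'(r_*)^2\big)\nabla v+O(e),\qquad[g]=\big(f_k\sigma'(r_*)\nabla v\big)_k+O(e),
\]
the latter in $\ell^2$. In $\frac12|[g]|^2-[J]\cdot\nabla v$, the two terms $\frac12F_1\sigma'(r_*)^2|\nabla v|^2$ cancel. Since $\min_I\Phi'>0$, Young's inequality gives
\[
\tfrac12|[g]|^2-[J]\cdot\nabla v\le-\Phi'(r_*)|\nabla v|^2+Ce|\nabla v|+Ce^2\le Ce^2.
\]
Finally, $\eta''(v)e^2\le2\delta^{1/3}(1+|\nabla r_1|+|\nabla r_2|)^2$. Letting $\delta\to0$ in \eqref{ito} therefore yields
\begin{equation}\label{kato}
\E\int_Uv^+w\,\Big|_s^t\le\E\int_s^t\!\!\int_{\{v>0\}}\big([b]w-[J]\cdot\nabla w\big)+\|w\|_\infty\varepsilon_n.
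\end{equation}

\smallskip
\textbf{Step 3: The weight term.}
Let $G$ be $\Phi_h$, $\Psi_h$, $\theta_h$ or a component $\nu_{h,j}$ of $\nu_h$. Its derivative is a non-negative multiple of $h$, so $[G]$ either vanishes or has the sign of $v$. Also $\nabla[G]=0$ almost everywhere on $\{[G]=0\}$. Hence
\[
\one_{\{v>0\}}[G]=[G]^+,\qquad\one_{\{v>0\}}\nabla[G]=\nabla[G]^+.
\]
By \eqref{trace} we may integrate by parts without boundary terms:
\begin{align*}
-\int_{\{v>0\}}[J]\cdot\nabla w
=\int_U\Big(&[\Phi_h]^+\Delta w+\sum_j[\nu_{h,j}]^+\partial_jw+\tfrac12[\Psi_h]^+(F_1\Delta w+2F_2\cdot\nabla w)\\
&-\big(\tfrac12[\theta_h]^++\one_{\{v>0\}}[\Lambda]\big)F_2\cdot\nabla w\Big).
\end{align*}
Assumption \ref{asm:coef}(2) gives $[\theta_h]^+\le K[\Psi_h]^+$. By \eqref{weight}, the terms with $\Psi_h$ and $\theta_h$ together are then at most $-2[\Psi_h]^+$. We keep one half of this as dissipation and set the other half against the errors. Thus \eqref{kato} becomes
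\begin{equation}\label{trunc}
\E\int_Uv^+w\,\Big|_s^t+\E\int_s^t\!\!\int_U\Big([\Phi_h]^++\sum_j[\nu_{h,j}]^++[\Psi_h]^+\Big)\le\E\int_s^t\!\!\int_UR_n+\|w\|_\infty\varepsilon_n,
\end{equation}
where, for a constant $C_0$ depending only on $w$ and the noise,
\[
R_n=\one_{\{\rho_1>\rho_2\}}\Big(C_0\big|[\Lambda_n]\big|+C_0\big|[h_n'\sigma^2]\big|-[\Psi_{h_n}]\Big)^+.
\]

\smallskip
\textbf{Step 4: Conclusion.}
By \eqref{Lambda}, we have $R_n\le C(1+\sigma^2(\rho_1)+\sigma^2(\rho_2))$, which is integrable. We check that $R_n\to0$ pointwise on $\{\rho_1>\rho_2\}$. If $\rho_2>0$ or $\theta_0=0$, this follows from \eqref{Lambda}. Otherwise $\rho_1>\rho_2=0$ and $\theta_0>0$. Then $[\Psi_{h_n}]\to\infty$ by \eqref{sigma}, so $R_n=0$ for large $n$.

The right-hand side of \eqref{trunc} therefore tends to zero. Move the term at time $s$ to the right and let $n\to\infty$. Since $h_n\uparrow1$, monotone convergence in each remaining term gives \eqref{contr} restricted to $\{\rho_1>\rho_2\}$.
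\end{proof}

\begin{remark}[Zero boundary data]\label{rem:zero}
The one-sided argument needs decay at zero only for $q_2$. This matters because the decay in Definition \ref{def:sol}(4) can fail when $\rho_b=0$, as it does for the solution $e^{-t}\sin x$ of the heat equation on $(0,\pi)$.

If $\rho_b=0$ and $\sigma(\xi)=\sqrt\xi$, then $\cB(\xi,0)=\infty$ for $\xi>0$, and \eqref{contr} forces every solution with integrable initial datum to vanish. So Assumption \ref{asm:exist} cannot hold for this particular combination, although \cite{PW25} admits it, and there is then no semigroup to study. With non-degenerate noise, the classical equation requires positive boundary data.
\end{remark}

\section{Ergodicity}\label{sec:erg}

The map $\rho_0\mapsto\rho(t;\rho_0)-\rho(t;0)$ is Lipschitz from $X\cap L^2(U)$, with the $L^1$ distance, to $L^1(\Omega;L^1(U))$. This follows from Theorem \ref{thm:contr} if $\inf\rho_b>0$ and from Assumption \ref{asm:exist} if $\rho_b=0$. We extend it to $X$ by continuity and set $P_tF(\rho_0)=\E F(\rho(t;\rho_0))$. If $\rho_b=0$, then $\rho(t;0)=0$ by Theorem \ref{thm:contr}.

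\begin{proposition}\label{prop:decay}
Let $\rho_0,\tilde\rho_0\in X$, with $\tilde\rho_0=0$ if $\rho_b=0$, and put $f(t)=\E\|\rho(t;\rho_0)-\rho(t;\tilde\rho_0)\|_w$. Then $f$ is non-increasing and, with constants independent of the data,
\begin{align}
f(t)&\le Ct^{-1/q_0}&&\text{if }q_0>0,\label{poly}\\
f(t)&\le e^{-c(t-s)}f(s)\quad(s\le t)&&\text{if }q_0=0\text{ or }\inf(\sigma')^2>0.\label{expo}
\end{align}
\end{proposition}

\begin{proof}
By density we may take data in $L^2$. Let $p=q_0$ for \eqref{poly} and $p=0$ for \eqref{expo}. In both cases $(\cA+\cB)(\xi_1,\xi_2)\ge c|\xi_1-\xi_2|^{1+p}$. Theorem \ref{thm:contr} and Jensen's inequality give
\[
f(t)+c\int_s^tf^{1+p}\le f(s)\qquad(s\le t).
\]
So $f$ is non-increasing and $f'\le-cf^{1+p}$ almost everywhere. While $f>0$, the function $f^{-p}/p$, or $-\log f$ if $p=0$, is non-decreasing with derivative at least $c$ almost everywhere. Its increment over $[s,t]$ is therefore at least $c(t-s)$. This proves both bounds.
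\end{proof}

Let $\cL$ be the set of bounded functions on $X$ with $\operatorname{Lip}(F)\le1$.

\begin{proposition}[Semigroup property]\label{prop:markov}
Let $\inf\rho_b>0$. Then $P_t\cL\subset\cL$, and $P_{s+t}=P_sP_t$ on $\cL$.
\end{proposition}

\begin{proof}
The first claim holds because $f(t)\le f(0)$. For the second we may take $\rho_0\in L^2$. For $y\in X\cap L^2$, let $\hat\rho(\cdot\,;y)$ be the solution driven by the shifted Brownian motions $\beta_k(s+\cdot)-\beta_k(s)$. It is independent of $\mathcal F_s$ and has the law of $\rho(\cdot\,;y)$.

Given $\varepsilon>0$, partition $\Omega$, up to a null set, into countably many events $B_j\in\mathcal F_s$ of positive probability on which $\|\rho(s;\rho_0)-y_j\|_w\le\varepsilon$, with $y_j\in X\cap L^2$. Under $\mathbb P(\cdot\mid B_j)$, both $\rho(s+\cdot\,;\rho_0)$ and $\hat\rho(\cdot\,;y_j)$ are solutions driven by the shifted noise. By Theorem \ref{thm:contr}, for $F\in\cL$ the number $P_{s+t}F(\rho_0)$ is within $\varepsilon$ of $\sum_j\mathbb P(B_j)P_tF(y_j)$. So is $P_sP_tF(\rho_0)$, since $P_tF\in\cL$.
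\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:erg} and \ref{thm:rates} and Corollary \ref{cor:noise}]\

\textbf{Step 1: Existence.}
If $\rho_b=0$, then $\mu=\delta_0$ is invariant. Suppose that $\inf\rho_b>0$. The probability measures on the Polish space $X$ with finite first moment form a complete space under the Wasserstein distance
\[
W_1(\mu,\mu')=\sup_{F\in\cL}|\mu(F)-\mu'(F)|;
\]
see \cite[Remark 6.5 and Theorem 6.18]{V09}. By Definition \ref{def:sol}(1), there is $\tau>0$ with $\E\|\rho(\tau;0)\|_w<\infty$. Let $\mu_j$ be the law of $\rho(j\tau;0)$. For $F\in\cL$, Proposition \ref{prop:markov} gives
\[
\mu_{j+i}(F)-\mu_j(F)=\E\big(P_{j\tau}F(\rho(i\tau;0))-P_{j\tau}F(0)\big).
\]
Taking $i=1$ shows inductively that each $\mu_j$ has a finite first moment. If $q_0=0$, then \eqref{expo} gives $W_1(\mu_{j+1},\mu_j)\le Ce^{-cj\tau}$. If $q_0>0$, then \eqref{poly} gives $W_1(\mu_{j+i},\mu_j)\le C(j\tau)^{-1/q_0}$ for every $i$. In both cases $(\mu_j)$ is Cauchy, and we call its limit $\mu$.

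By Proposition \ref{prop:decay}, $P_{j\tau}F\to\mu(F)$ pointwise and boundedly on $X$. Hence
\[
\mu(P_tF)=\lim_jP_{j\tau}P_tF(0)=\lim_jP_tP_{j\tau}F(0)=\mu(F).
\]
Since $\cL$ determines measures, $\mu$ is invariant.

\smallskip
\textbf{Step 2: Rates.}
For either kind of boundary datum and $F\in\cL$, invariance gives
\[
|P_tF(\rho_0)-\mu(F)|\le\int_X\E\|\rho(t;\rho_0)-\rho(t;y)\|_w\,\mu(dy).
\]
Taking $F=\|\cdot\|_w\wedge N$ shows that $\rho(t;\rho_0)$ has a finite first moment. By truncation, the inequality then holds for all $F$ with $\operatorname{Lip}(F)\le1$.

Proposition \ref{prop:decay} applies for $\mu$-almost every $y$. Estimate \eqref{poly} proves Theorem \ref{thm:rates}(ii). Estimate \eqref{expo} gives
\[
D(t,\rho_0)\le e^{-ct}\int_X\|\rho_0-y\|_w\,\mu(dy),
\]
which proves Theorem \ref{thm:rates}(i) and the first part of Corollary \ref{cor:noise}. For the second part, use \eqref{poly} at time $1$ and \eqref{expo} on $[1,t]$.

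\smallskip
\textbf{Step 3: Uniqueness.}
Let $\mu'$ be any invariant probability measure and $F\in\cL$. By Step 2 and dominated convergence, $\mu'(F)=\mu'(P_tF)\to\mu(F)$. Hence $\mu'=\mu$.
\end{proof}

We finish by showing that the factor $1+\|\rho_0\|_{L^1}$ in \eqref{exp} is needed.

\begin{proposition}\label{prop:sharp}
Consider the classical equation on $U=(0,\pi)$ with $\nu=0$, $\rho_b=1$, $f_1=1$ and $f_k=0$ for $k\ge2$. For the constant initial datum $\rho_0=N>0$ and every $t\ge0$,
\[
D(t,\rho_0)\ge2Ne^{-2t}-2.
\]
\end{proposition}

\begin{proof}
The constant $1$ is a solution, so $\mu=\delta_1$. In \eqref{renorm} we have $b=0$ and $J=\partial_xG_n(\rho)$, where
\[
G_n(\xi)=\int_1^\xi h_n(r)\Big(1+\frac1{8r}\Big)dr\le2\xi,
\]
and $G_n(\rho)$ has zero trace. Moreover, the expected integral of $|h_n'|$ against $q$ up to any fixed time tends to zero, by Lemma \ref{lem:zero} and Definition \ref{def:sol}(3).

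Test \eqref{renorm} with $\sin x$, approximating it boundedly and in $H^1$ by functions in $C_c^\infty(U)$. Integrate by parts, take expectations and let $n\to\infty$. With $F(u)=\int_Uu\sin x$ and $y(t)=P_tF(\rho_0)$, we get
\[
y(t)\ge y(s)-2\int_s^ty\qquad(s\le t).
\]
Hence $e^{2t}y(t)$ is non-decreasing, and $y(t)\ge2Ne^{-2t}$. Since $\operatorname{Lip}(F)\le1$ and $\mu(F)=2$, the claim follows.
\end{proof}

\end{document}
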